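# Minimax optimal graphs for testing multivariate paired data, with or without hidden bias

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pair matching and paired designs both raise the question of whether the two members of a pair are exchangeable. Graph-based tests address it by counting edges of a similarity graph. However, the graph is chosen by convention, the power lost by counting edges is unknown, and the paired test lacks an analytic sensitivity analysis. We prove that on every paired data set, a weighted edge-count test is minimax optimal among all tests, up to a constant factor in the separation radius. This holds for every ellipsoidal class of alternatives and, more generally, for convex classes of type 2. No condition is placed on the sample size, the dimension or the dependence within pairs. For ellipsoids, the optimal graph and the minimax radius solve a semidefinite program. The same program yields a finite-sample $p$-value under Rosenbaum's model of hidden bias. With $n$ pairs, the resulting test is optimal within a factor of order $\sqrt{\log n}$, and no quadratic statistic can avoid this factor in general. We also obtain the optimal rate for assessing covariate balance after arbitrary pair matching.

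## 1. Introduction

Pairing is used to remove variation that would otherwise conceal an effect. In an observational study, treated subjects are matched to similar controls, and both covariates and outcomes are compared within pairs. In a paired design, each subject is observed under two conditions. When the observations are multivariate or non-Euclidean, the form of a possible difference is rarely known, and an omnibus test is needed.

A widely used approach joins similar observations by edges and counts the edges within each sample (Friedman and Rafsky, 1979; Rosenbaum, 2005; Chen and Friedman, 2017; Chen and Small, 2022). Zhang, Chen and Zhou (2020) brought this approach to paired data. They derived the limiting null distribution under swaps within pairs and proved consistency when the members of a pair are independent. Their simulations show that power depends strongly on the graph. Indeed, unpaired tests on sparse geometric graphs have zero Pitman efficiency (Bhattacharya, 2019). It is therefore natural to ask which graph is best, and whether some entirely different test would do better.

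Existing optimality theory does not settle these questions. Minimax rates for permutation and graph-based tests concern particular classes of distributions and independent samples (Kim et al., 2022; Green et al., 2024). General classes have been studied in Gaussian noise, including ellipsoids (Baraud, 2002; Ingster and Suslina, 2003), sign-invariant convex bodies (Li and Neykov, 2023, 2026) and, without an efficient algorithm, arbitrary sets (Zheng and Wang, 2026). These results do not transfer to paired data. Each pair supplies one binary observation, and a strong signal in binary observations can be invisible (Mukherjee et al., 2015).

Hidden bias adds a second difficulty. Sensitivity analyses are available for linear statistics and their combinations (Rosenbaum, 1987; Fogarty and Small, 2016; Cohen et al., 2020) and for the unpaired cross-match test (Heller et al., 2010). Zhang et al. (2020) left open an analytic sensitivity analysis for paired edge counts.

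To state the problem, let $(X_i,Y_i)$, $i=1,\dots,n$, be independent pairs with $n\ge2$. Shuffle each pair with a fair coin and call the result $(Z_i,Z_{i^*})$. Put $\varepsilon_i=1$ if the order was kept and $\varepsilon_i=-1$ otherwise. As usual in randomization inference, we condition on the $Z$'s. The signs are then independent with some mean vector $m\in[-1,1]^n$, and we write $P_m$ and $E_m$ for their law and expectation. Exchangeability within pairs gives $m=0$. Rosenbaum's model allows the odds within a pair to be biased by a factor of at most $\Gamma\ge1$. We therefore test
$$
H_0:\ \|m\|_\infty\le\lambda,\qquad \lambda=\frac{\Gamma-1}{\Gamma+1},
$$
against
$$
H_a(\rho):\ m\in M\cap[-1,1]^n,\quad m^\top Qm\ge\rho^2 .
$$
The set $M=-M$ is closed and convex, and describes the departures of interest. The symmetric matrix $Q$ measures their size. Both may depend on the $Z$'s in any way. The *minimax radius* $\rho^*$ is the infimum of those $\rho>0$ for which some test has size at most $\alpha$ on $H_0$ and power at least $1-\beta$ throughout $H_a(\rho)$.

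We make three contributions.

1. **An optimal graph for every data set.** One convex program gives an edge-count test and its radius $r$. For $\Gamma=1$ and any ellipsoid $M$, we prove that $\rho^*$ and $r$ agree up to constants depending only on $\alpha$ and $\beta$.

2. **An analytic sensitivity analysis with a sharp guarantee.** The test is valid for every $\Gamma$ and optimal within a factor of order $\sqrt{\log n}$. This is exactly the worst-case price of using edge counts.

3. **Consequences for pair matching and paired designs.** We obtain a rate for testing covariate balance that holds for every matching. We also show that graphs built without regard to the pairing can lose a power of $n$.

Designing quadratic tests by convex programming, and extracting a Gaussian prior from a dual program, are ideas of Juditsky and Nemirovski (2016, 2018). Rounding by random signs and the role of type 2 come from quadratic optimization (Nemirovski et al., 1999; Bhattiprolu et al., 2021). The new step is to pass from second moments to the whole law of the signs while keeping every bias in $[-1,1]$.

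Section 2 constructs the test and establishes its optimality. Section 3 studies its performance in two settings. Section 4 discusses extensions and limitations, and Section 5 concludes. The longer proofs are in the appendices.

## 2. A test based on an optimized similarity graph

We write $\langle A,B\rangle=\operatorname{tr}(A^\top B)$, and $A^\circ$ for $A$ with its diagonal set to zero. A symmetric matrix with zero diagonal is called *hollow*. The vector $g$ is standard normal. The letters $c$ and $c'$ denote positive constants that may change between appearances.

Given a weighted graph on the $2n$ observations, let $R_1$ and $R_2$ be the total weights of the edges within the two samples. The edge $(i,j)$ lies within a sample when $\varepsilon_i\varepsilon_j=1$, and the edge $(i,j^*)$ does so when $\varepsilon_i\varepsilon_j=-1$. Hence $R_1+R_2$ equals a constant plus
$$
T_W=\varepsilon^\top W\varepsilon
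$$
for a hollow $W$. Every hollow $W$ arises in this way: for $i<j$, put weight $4|W_{ij}|$ on $(i,j)$ if $W_{ij}>0$, and on $(i,j^*)$ otherwise. Choosing a graph thus amounts to choosing $W$.

We describe the hypotheses by second moments. Let
$$
\mathcal C_0=\{C_0\succeq0:\ (C_0)_{ii}\le\lambda^2\text{ for all }i\}.
$$
Let $\mathcal C$ be a compact convex set of positive semidefinite matrices with diagonal entries at most 1, containing $mm^\top$ for all $m\in M\cap[-1,1]^n$. We assume that $\langle Q,C\rangle>0$ for some $C\in\mathcal C$, since otherwise $H_a(\rho)$ is empty.

The proposed graph is found by maximizing $\nu\ge0$ over hollow $W$, subject to
$$
\max_{C_0\in\mathcal C_0}\langle W+W^2,C_0\rangle+\max_{C\in\mathcal C}\langle \nu Q-W+W^2,C\rangle+\|W\|_F^2\le1. \tag{1}
$$
All three terms are nonnegative. The feasible set is convex and compact, and it contains $(\nu,0)$ for small $\nu>0$. For an optimal $(\nu,W)$, set
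$$
T=T_W,\qquad r=\nu^{-1/2}.
$$
The test rejects when $T\ge2+16\log(1/\alpha)$.

### 2.1. Analytic expressions for the error rates and the radius

**Theorem 1.** *Under $H_0$, $P_m(T\ge t)\le e^{-(t-2)/16}$ for all $t$, so the test has level $\alpha$. Its power is at least $1-\beta$ on $H_a(\rho)$ whenever*
$$
\rho^2\ge\{4+16\log(1/(\alpha\beta))\}\,r^2 .
$$

*Proof.* With $U=\varepsilon-m$, we have $T_W-m^\top Wm=2(Wm)^\top U+U^\top WU$. Apply the Cauchy–Schwarz inequality, then Hoeffding's lemma to the first term and Lemma 1(a) of Appendix A to the second. For any hollow $W$ and $|x|\,\|W\|_{\rm op}\le1/16$, this gives
$$
\log E_m e^{x(T_W-m^\top Wm)}\le4x^2\|Wm\|^2+32x^2\|W\|_F^2. \tag{2}
$$
The optimal $W$ has $\|W\|_F\le1$, so we may take $x=\pm1/16$. Under $H_0$ we have $mm^\top\in\mathcal C_0$, and (1) yields
$$
16\log E_me^{T/16}\le m^\top(W+W^2)m+2\|W\|_F^2\le2 .
$$
If $mm^\top\in\mathcal C$, then likewise
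$$
16\log E_me^{-T/16}\le m^\top(W^2-W)m+2\|W\|_F^2\le2-m^\top Qm/r^2 .
$$
Markov's inequality proves both claims. ∎

**Remark 1.** When $\Gamma=1$, the exact permutation $p$-value of $T$ is at most $e^{-(T-2)/16}$. It can be used instead, with the same guarantee of power.

To express $r$ directly, define
$$
\Psi_W(C_0,C)=\langle W,C-C_0\rangle-\langle W^2,I+C_0+C\rangle,\qquad \Psi=\max_{W\text{ hollow}}\Psi_W .
$$
The function $\Psi$ is continuous, convex and nonnegative, and it vanishes at $(0,0)$. Therefore
$$
\Psi(tC_0,tC)\le t\,\Psi(C_0,C),\qquad 0\le t\le1. \tag{3}
$$

**Theorem 2.** *The radius satisfies*
$$
r^2=\max_{C_0\in\mathcal C_0,\ C\in\mathcal C}\frac{\langle Q,C\rangle}{1+\Psi(C_0,C)},
$$
*and some $(C_0,C)\in\mathcal C_0\times\mathcal C$ has $\langle Q,C\rangle=r^2$ and $\Psi(C_0,C)\le1$. If $\Gamma=1$, this $C$ has $\|C^\circ\|_F\le6$, and $4\omega/5\le r^2\le6\omega$, where*
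$$
\omega=\max\{\langle Q,C\rangle:\ C\in\mathcal C,\ \|C^\circ\|_F\le1\}. \tag{4}
$$

*Proof.* The left side of (1) equals $\max_{C_0,C}\{\nu\langle Q,C\rangle-\Psi_W(C_0,C)\}$. The expression in braces is convex in $W$ and affine in $(C_0,C)$. The minimum over $W$ is attained, and by the minimax theorem it equals $\max_{C_0,C}\{\nu\langle Q,C\rangle-\Psi(C_0,C)\}$. Thus $\nu$ is feasible exactly when $\nu\langle Q,C\rangle\le1+\Psi(C_0,C)$ for all pairs, which proves the formula. Dividing a maximizing pair by $1+\Psi$ and using (3) gives the required pair.

Now let $\Gamma=1$, so that $C_0=0$, and put $h=\|C^\circ\|_F$. Since $\|I+C\|_{\rm op}\le2+h$, optimizing over multiples of $C^\circ$ gives $\Psi(0,C)\ge h^2/(8+4h)$. Hence $\Psi\le1$ forces $h\le6$, and using $C/6$ in (4) shows that $r^2\le6\omega$. Finally, $\Psi(0,C)\le h^2/4$ for every $C$, which gives $r^2\ge4\omega/5$. ∎

**Remark 2.** The diagonal of $C$ is absent from the norm constraint in (4), because a single toss cannot reveal the variance of a coin's bias. For example, $M=\mathbb R^n$ and $Q=I$ give $\omega=n$. The corresponding squared radius in Gaussian noise has order $\sqrt n$.

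### 2.2. Minimax optimality

Let $\|x\|_M=\inf\{t>0:x\in tM\}$, and define
$$
\kappa=\max\Big\{1,\ \sup_{C\in\mathcal C}E\|C^{1/2}g\|_M\Big\}.
$$
We work under the following condition on the error rates.

**Condition 1.** The numbers $\alpha,\beta$ are positive with $\alpha+\beta<1$. If $Q$ is not positive semidefinite, then also $\alpha<0.03(1-\beta)$.

**Theorem 3.** *Under Condition 1, there are constants $c,c'$, depending only on $\alpha$ and $\beta$, for which the following hold.*

*(a) If $\Gamma=1$, then $c\,r/\kappa\le\rho^*\le c'r$.*

*(b) For every $\Gamma\ge1$, $c\,r/(\kappa+\sqrt{\log n})\le\rho^*\le c'r$.*

*The test based on $T$ attains both upper bounds.*

The proof is in Appendix B. To apply the theorem, consider a class defined by $J\ge1$ quadratic constraints,
$$
M=\{F\theta:\ \theta^\top A_j\theta\le1,\ j=1,\dots,J\},\qquad A_j\succeq0. \tag{5}
$$
After removing a common null space, we may assume $F^\top F+\sum_jA_j\succ0$. Take
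$$
\mathcal C=\{F\Theta F^\top:\ \Theta\succeq0,\ \langle A_j,\Theta\rangle\le1\text{ for all }j,\ (F\Theta F^\top)_{ii}\le1\text{ for all }i\}.
$$

**Corollary 1.** *For the class (5), $\kappa^2\le2+4\log J$. In particular, suppose that Condition 1 holds, $\Gamma=1$ and $J=1$. Then $\rho^*\asymp\sqrt\omega$ on every data set, with constants depending only on $\alpha$ and $\beta$, and an edge-count test attains this radius.*

*Proof.* The vector $C^{1/2}g$ has the law of $F\Theta^{1/2}g$. Also $\|F\Theta^{1/2}g\|_M^2\le\max_jY_j$, where $Y_j=\|A_j^{1/2}\Theta^{1/2}g\|^2$. Lemma 1(b) gives $Ee^{Y_j/4}\le e^{1/2}$, so $E\max_jY_j\le2+4\log J$ by Jensen's inequality. Now apply Theorems 2 and 3. ∎

For these classes, semidefinite duality turns (1) into
$$
\begin{gathered}
W+W^2\preceq D_0,\qquad F^\top(\nu Q-W+W^2-D_1)F\preceq\textstyle\sum_j\gamma_jA_j,\\
\lambda^2\operatorname{tr}D_0+\operatorname{tr}D_1+\textstyle\sum_j\gamma_j+\|W\|_F^2\le1 .
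\end{gathered}
$$
Here $D_0,D_1$ are nonnegative diagonal matrices and $\gamma_j\ge0$. Taking Schur complements gives a semidefinite program of polynomial size.

**Remark 3.** The case $J=1$ includes the following alternatives.

- The scores $m_i=\theta^\top(Z_i-Z_{i^*})$ underlying the paired Hotelling test.
- The scores $m_i=f(Z_i)-f(Z_{i^*})$, with $f$ in a ball of any reproducing kernel Hilbert space.
- The same scores with a bound on $\sum_{(u,v)\in G}\{f(Z_u)-f(Z_v)\}^2$, for any similarity graph $G$.
- The scores $m_i=h(Z_i,Z_{i^*})-h(Z_{i^*},Z_i)$, with $h$ in a kernel ball on pairs. These cover offsetting effects that leave the two marginal distributions equal.

The choice $Q=I$ measures the total departure from exchangeability. An indefinite $Q$ allows the size of an alternative to be the mean of an unbiased kernel statistic or of a given centered edge count.

**Remark 4.** Suppose that $\|\cdot\|_M$ has Gaussian type 2 constant $T_2$, meaning that $E\|\sum_lg_lx_l\|_M^2\le T_2^2\sum_l\|x_l\|_M^2$ for all finite families $(x_l)$. Let $\mathcal C$ be the convex hull of $\{mm^\top:m\in M\cap[-1,1]^n\}$. A Gaussian vector with covariance $\sum_lp_lx_lx_l^\top$ is $\sum_l\sqrt{p_l}\,g_lx_l$, so $\kappa\le T_2$.

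The logarithm in Theorem 3(b) cannot be removed, even for linear scores.

**Theorem 4.** *Let $\alpha=\beta=10^{-4}$, $Q=I$ and $\lambda=1/\log n$. For every large $n$ there is a linear subspace $M$ with*
$$
\rho^*\le16\lambda\sqrt{n/\log n}
$$
*and the following property. No test of the form $1\{p(\varepsilon)>0\}$, with $p$ a polynomial of degree at most two, has size at most $\alpha$ and power at least $1-\beta$ on $H_a(\lambda\sqrt n/6)$.*

The proof is in Appendix C.

## 3. Performance of the optimized test

### 3.1. Covariate balance after pair matching

Let the covariates lie in $[0,1]^d$, and let $f$ be the log-odds of treatment. The usual conditional model for matched pairs is
$$
m_i=\tanh\theta_i,\qquad \theta_i=\{f(Z_i)-f(Z_{i^*})\}/2. \tag{6}
$$
Assume that the Hölder norm of $f$ of order $s>0$, including $\|f\|_\infty$, is at most $L$. These vectors $m$ need not form a convex set. However, Theorems 1 and 2 only require $\mathcal C$ to contain zero and the matrices $mm^\top$.

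For each $K\ge1$, a space of piecewise polynomials of dimension at most $K$ approximates every such $f$ uniformly within $cK^{-s/d}$. Let $V_K\subset\mathbb R^n$ consist of the within-pair differences of these functions, and put $V_K=\mathbb R^n$ for $K\ge n$. With $b=\tanh(L)/L$, we have $|m_i-b\theta_i|\le(1-b)|m_i|$. By convexity of the square, there are vectors $v_K\in V_K$ with
$$
(m_i-v_{K,i})^2\le(1-b)m_i^2+c_1K^{-2s/d}\quad\text{for all }i, \tag{7}
$$
where $c_1$ depends only on $s,d,L$.

Let $\mathcal C$ consist of the matrices $E\,mm^\top$ for random vectors $(m,v_1,\dots,v_n)$ such that $v_K\in V_K$, $Em_i^2\le1$, and (7) holds in expectation. These are linear constraints on a second moment matrix, so $\mathcal C$ again has a semidefinite description.

**Theorem 5.** *Let $Q=I$, $\alpha+\beta<1$ and*
$$
\delta_n=n^{-2s/(4s+d)}+n^{-s/d}+\lambda .
$$
*For every configuration of covariates and every pairing, the proposed test has power at least $1-\beta$ under (6) whenever $\|m\|\ge c'\sqrt n\,\delta_n$. For some configuration, no test of level $\alpha$ has this property with $c$ in place of $c'$. The constants depend only on $s,d,L,\alpha,\beta$.*

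The proof is in Appendix D. The covariates need not have a density, and matched subjects need not be close.

### 3.2. Comparison with graphs that ignore the pairing

The statistic of Zhang et al. (2020) can be written as $D=D_m^2+D_s^2$. Here $D_m$ and $D_s$ are $R_1+R_2$ and $R_1-R_2$ standardized under $P_0$, and we omit a term whose variance is zero. The pairing enters this standardization, but the graph is built from the pooled sample alone. The next result shows that this can cost a factor of nearly $n^{1/4}$ in the radius.

**Proposition 1.** *Let $n=4q$, where $q$ and $t$ are even, $t\to\infty$ and $t=o(\sqrt q)$. Let the pooled sample contain $q$ copies of each of eight points. Fix any edge weights that depend only on the values at the endpoints. Then there are a pairing and a score vector $m_i=f(Z_i)-f(Z_{i^*})$ with $\|m\|^2=t/4$ such that:*

*(a) $D$ under $P_m$ and $D$ under $P_0$ can be coupled so that their difference tends to zero in probability;*

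*(b) the proposed test for the class of all scores $f$, with $Q=I$ and $\Gamma=1$, has $r\le4$, and its power tends to one.*

*Proof.* Call the points $a_l,b_l$, $l=1,\dots,4$, and single out an index $j$. For $l\ne j$, form $q$ pairs $(a_l,b_l)$. Form $t$ pairs $(a_j,b_j)$, and pair the remaining copies of $a_j$ and $b_j$ with identical copies. Let $S_l$ be the sum of the signs of the pairs $(a_l,b_l)$.

Sample 1 contains $(q+S_l)/2$ copies of $a_l$ and $(q-S_l)/2$ copies of $b_l$. Hence
$$
R_1+R_2=\text{constant}+S^\top HS,\qquad R_1-R_2=h^\top S,
$$
where the symmetric matrix $H$ and the vector $h$ do not depend on $j$. Let $H_*$ and $h_*$ be their largest absolute entries. These two entries involve at most three indices, so we can choose $j$ to avoid them. The two null variances are then at least $2q(q-1)H_*^2$ and $qh_*^2$.

Let $f=1/2$ at $a_j$ and $f=0$ elsewhere. Only the law of $S_j\in[-t,t]$ changes. Keeping the other signs fixed, $D_m$ changes by $O_P\{(t^2+t\sqrt q)/q\}$ and $D_s$ by $O(t/\sqrt q)$. This proves (a).

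For (b), the score vectors form a four-dimensional subspace, with orthogonal projection $P$. The matrix $C$ of Theorem 2 satisfies
$$
r^2=\langle P,C\rangle\le\operatorname{tr}P+\|P\|_F\|C^\circ\|_F\le16 .
$$
Theorem 1 completes the proof. ∎

## 4. Discussion

### 4.1. Sensitivity analysis for a prescribed graph

An investigator may prefer a familiar graph, such as the $k$-MST. For its matrix $W$ and any $0<x\le1/(16\|W\|_{\rm op})$, inequality (2) gives
$$
\sup_{\|m\|_\infty\le\lambda}P_m(T_W\ge t)\le\exp\Big\{-xt+\max_{C_0\in\mathcal C_0}\langle xW+4x^2W^2,C_0\rangle+32x^2\|W\|_F^2\Big\}.
$$
This is a valid $p$-value bound at every $\Gamma$, with no condition on the graph. By contrast, a maximum over sampled bias vectors can understate the worst case. The remaining component $R_1-R_2$ is linear in the signs and is covered by Rosenbaum (1987).

### 4.2. Unknown smoothness

If $N$ classes are plausible, one can run the $N$ tests at level $\alpha/N$. By Theorem 1, each radius grows by a factor of order at most $\sqrt{\log(2N)}$. For a grid of bandwidths and norm bounds whose size is a power of $\log n$, the cost is of order $\sqrt{\log\log n}$.

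### 4.3. Variable-ratio matching

Suppose that set $i$ has $k_i$ members, with $2\le k_i\le k$, and that one of them is treated. Represent the members by the vertices $e_{ia}\in\mathbb R^{k_i-1}$ of a centered regular simplex with $k_i^{-1}\sum_ae_{ia}e_{ia}^\top=I$. Let $\varepsilon_i$ be the vertex of the treated member, and let $m_i=E\varepsilon_i$. Member $a$ is then treated with probability $(1+m_i^\top e_{ia})/k_i$.

The null hypothesis bounds the ratios of these probabilities by $\Gamma$. The cube becomes a product of simplices, and "hollow" now means having zero diagonal blocks. We bound the traces of the diagonal blocks by $k$ in $\mathcal C$ and by $k^2\lambda^2$ in $\mathcal C_0$.

**Proposition 2.** *In this setting, Theorem 1 holds with $T/k$ and $kr^2$ in place of $T$ and $r^2$. Theorem 3(b) holds with constants that also depend on $k$.*

*Proof.* Each simplex contains the ball of radius $k^{-1/2}$ and lies in the ball of radius $k^{1/2}$. The null values of $m_i$ contain the ball of radius $\lambda k^{-1/2}$ and lie in the ball of radius $k\lambda$.

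The vectors $(\varepsilon_i-m_i)/\sqrt k$ are sub-Gaussian, and the proof of Lemma 1(a) applies to blocks. The two coefficients in (2) are therefore multiplied by $k$ and $k^2$. Taking $x=\pm1/(16k)$ proves the first claim.

The duality argument of Theorem 2 is unchanged. In the proof of Theorem 3(b), $D$ becomes block diagonal with $\|D\|_{\rm op}\le2k^2$. Replace $3I$ by $3k^2I$, replace clipping by projection onto the simplex, and divide the bounds $1/2$ and $\lambda/2$ by $\sqrt k$. The Gaussian comparison is the same, and the tail bounds change only by constants depending on $k$. ∎

### 4.4. Scope of the results

Optimality here is conditional on the unordered pairs. The least favorable alternative may depend on them, so the radius can exceed the unconditional radius of a particular sampling model. Sparse classes have large $\kappa$, and we do not claim that edge counts are optimal for them.

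Theorem 3(b) is informative when $\lambda$ is small. Indeed, $\lambda m$ satisfies $H_0$ for every $m$ in the cube, so for fixed $\Gamma>1$ the radius is already comparable to the largest possible signal. The theorem does not determine exact design sensitivities. We have not optimized the constants or studied the test numerically.

## 5. Conclusion

For ellipsoidal and type 2 alternatives, counting edges loses only a constant factor on any paired data set, provided that the graph is chosen with the pairing in view. A convex program finds this graph and measures the difficulty of the problem. Under hidden bias, the same construction gives a valid analytic $p$-value, and its worst-case loss for ellipsoids has exact order $\sqrt{\log n}$. The observations enter only through $M$ and $Q$, so the results apply equally to high-dimensional and non-Euclidean data.

## Appendix A. Two lemmas

Call a random vector $U$ *sub-Gaussian* if $Ee^{t^\top U}\le e^{\|t\|^2/2}$ for all $t$. Examples are a centered variable in an interval of length two and a uniform variable on $[-\sqrt3,\sqrt3]$. Below, "uniform" always refers to this interval.

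We use two published inequalities.

- If $EX=0$ and $EX^4\le K(EX^2)^2$, then $P(X\ge0)\ge(2\sqrt3-3)/K$ (Lesley and Rotar, 2003).
- If $\xi$ has a log-concave law and $p$ is a polynomial of degree at most two, then $P\{|p(\xi)|<\gamma E|p(\xi)|\}\le c\sqrt\gamma$ for a universal $c$ (Carbery and Wright, 2001).

The first lemma collects standard facts. Part (a) follows the decoupling argument of Rudelson and Vershynin (2013), and the first claim in (c) appears in He et al. (2008).

**Lemma 1.**

*(a) Let $(U_i,V_i)$ be independent pairs of sub-Gaussian variables. If $B$ has zero diagonal and $\|B\|_{\rm op}\le1/8$, then $Ee^{U^\top BV}\le e^{16\|B\|_F^2}$.*

*(b) If $U$ is sub-Gaussian and $\|B\|_F^2\le1/4$, then $Ee^{\|BU\|^2}\le e^{2\|B\|_F^2}$.*

*(c) Let $B$ be symmetric. If $\xi$ has independent standard normal or fair sign entries, then $P(\xi^\top B\xi\ge\operatorname{tr}B)\ge0.03$. If $B\succeq0$ and the entries are standard normal or uniform, then $P(\xi^\top B\xi<\gamma\operatorname{tr}B)\le c\sqrt\gamma$.*

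*Proof.* (a) For a uniformly random subset $S$, let $B_S$ be the block with rows in $S$ and columns outside $S$. Then $U^\top BV=4E_S\,U_S^\top B_SV_{S^c}$. Apply Jensen's inequality. Since $U_S$ and $V_{S^c}$ are independent, each can in turn be replaced by a standard normal vector. The resulting expectation is $\prod_l(1-16s_l^2)^{-1/2}$, where $s_l$ are the singular values of $B_S$. Finally, $(1-x)^{-1/2}\le e^x$ for $0\le x\le1/2$.

(b) We have $Ee^{\|BU\|^2}=Ee^{\sqrt2g^\top BU}\le Ee^{\|B^\top g\|^2}=\det(I-2BB^\top)^{-1/2}$. Use the same elementary inequality.

(c) A centered Gaussian quadratic form has kurtosis at most 15, as is seen by diagonalizing. For signs, the centered form is $\xi^\top B^\circ\xi$. Its fourth moment is bounded term by term by that of $\sum_{i\ne j}|B_{ij}|g_ig_j$, which has the same variance. Now apply the two inequalities above. ∎

The next lemma is the key to Theorem 3(a). Scaling a Gaussian prior to fit inside the cube can cost a factor $\sqrt{\log n}$. Applying the symmetric square root of $C$ to bounded variables avoids this loss.

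**Lemma 2.** *Let $C\succeq0$ have diagonal entries at most 1 and $\|C^\circ\|_F\le1$. Let $\zeta=C^{1/2}\xi$, where $\xi$ has independent fair sign entries or independent uniform entries. Put $\mathcal E=\{\|\tau\zeta\|_\infty\le1\}$. There are universal constants $c,\tau_0$ such that, for $0<\tau\le\tau_0$ and every test $\phi$,*
$$
P(\mathcal E^c)\le c\tau^4,\qquad E[1_{\mathcal E}\,E_{\tau\zeta}\phi]\le E_0\phi+c\tau^2 .
$$

*Proof.* *Step 1: the square root is nearly diagonal.* Let $D=\operatorname{diag}C$, $H=C^{1/2}-D^{1/2}$ and $N=C^{1/2}+D^{1/2}$. Then $C^\circ=(HN+NH)/2$ and $N\succeq\pm H$. As in Powers and Størmer (1970), take orthonormal eigenvectors $v_l$ of $H$, with eigenvalues $h_l$. They satisfy
$$
|v_l^\top C^\circ v_l|=|h_l|\,v_l^\top Nv_l\ge h_l^2,
$$
so $\sum_lh_l^4\le1$.

Write $C^{1/2}=\Lambda+B$, where $\Lambda=\operatorname{diag}(\sigma_i)$ with $0\le\sigma_i\le1$, and $B=H^\circ$. Removing the diagonal at most doubles the Schatten 4-norm. Also $(\sigma_i+\sigma_j)B_{ij}=(C-B^2)_{ij}$ for $i\ne j$. Hence
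$$
\|B^2\|_F\le4,\qquad\|\Lambda B\|_F\le5. \tag{8}
$$

*Step 2: the prior lies in the cube.* Put $\eta=B\xi$, so that $\zeta_i=\sigma_i\xi_i+\eta_i$. For $\tau\le1/4$, we have $\tau|\sigma_i\xi_i|\le1/2$. Therefore
$$
P(\mathcal E^c)\le16\tau^4\sum_iE\eta_i^4\le48\tau^4\sum_i(B^2)_{ii}^2\le768\tau^4 .
$$

*Step 3: a change of measure.* Let $L(\varepsilon)=E[1_{\mathcal E}\prod_i(1+\tau\zeta_i\varepsilon_i)]$, and mark an independent copy of $\xi$ by a tilde. Then
$$
E_0L^2=E\Big[1_{\mathcal E}1_{\tilde{\mathcal E}}\prod_i(1+\tau^2\zeta_i\tilde\zeta_i)\Big].
$$
Put $w_i=(1+\tau^2\sigma_i^2\xi_i\tilde\xi_i)^{-1}$, so that $0<w_i\le2$ and $|w_i-1|\le6\tau^2\sigma_i^2$. The product $\prod_iw_i^{-1}$ is a probability density, and we write $E^*$ for expectation under it.

Under $E^*$ the pairs $(\xi_i,\tilde\xi_i)$ are independent and retain their marginal laws. Each pair is symmetric under a joint change of sign, and $E^*\xi_i\tilde\xi_i=\tau^2\sigma_i^2$. Now
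$$
1+\tau^2\zeta_i\tilde\zeta_i=w_i^{-1}\big\{1+\tau^2w_i(\sigma_i\xi_i\tilde\eta_i+\sigma_i\tilde\xi_i\eta_i+\eta_i\tilde\eta_i)\big\},
$$
and all these factors are nonnegative on $\mathcal E\cap\tilde{\mathcal E}$. Using $1+x\le e^x$, we obtain $E_0L^2\le E^*\exp\{\tau^2(S_1+\dots+S_6)\}$, where
$$
\begin{aligned}
S_1&=\textstyle\sum_iw_i\xi_i(\Lambda B\tilde\xi)_i, & S_2&=\textstyle\sum_iw_i\tilde\xi_i(\Lambda B\xi)_i,\\
S_3&=\xi^\top(B^2)^\circ\tilde\xi, & S_4&=\textstyle\sum_i(B^2)_{ii}\,\xi_i\tilde\xi_i,\\
S_5&=3\tau^2\|\Lambda B\xi\|^2, & S_6&=3\tau^2\|\Lambda B\tilde\xi\|^2 .
\end{aligned}
$$
Here $S_3+S_4=\sum_i\eta_i\tilde\eta_i$, and $S_5+S_6$ bounds $\sum_i(w_i-1)\eta_i\tilde\eta_i$.

*Step 4: the six terms.* We claim that $\log E^*e^{6\tau^2S_l}\le c\tau^4$ for each $l$ and all small $\tau$.

- The variables $w_i\xi_i$ and $w_i\tilde\xi_i$ are bounded, and they are centered by symmetry. Thus Lemma 1(a) and (8) handle $S_1,S_2,S_3$.
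- The sum $S_4$ has independent terms and mean $\tau^2\|\Lambda B\|_F^2\le25\tau^2$. Its squared coefficients sum to at most 16, so Hoeffding's lemma applies.
- Lemma 1(b) and (8) handle $S_5$ and $S_6$.

Hölder's inequality gives $E_0L^2\le e^{c\tau^4}$. Since $E_0L=P(\mathcal E)$, Step 2 yields $E_0(L-1)^2\le c\tau^4$. Finally, $E[1_{\mathcal E}E_{\tau\zeta}\phi]=E_0[L\phi]\le E_0\phi+c\tau^2$. ∎

## Appendix B. Proof of Theorem 3

The upper bounds follow from Theorem 1. For the lower bounds, we may assume $\kappa<\infty$.

If $Q\succeq0$, choose $p\in(\alpha/(1-\beta),1)$ and let $\xi$ have uniform entries. Otherwise, put $p=0.03$ and let $\xi$ have sign entries. By Lemma 1(c), there is $\gamma>0$, depending only on $p$, such that
$$
P\{\zeta^\top Q\zeta\ge\gamma\langle Q,C\rangle\}\ge p \tag{9}
$$
for both $\zeta=C^{1/2}\xi$ and $\zeta=C^{1/2}g$. Fix $\delta\in(0,1/2)$ with
$$
(1-\beta)(p-2\delta)>\alpha+4\delta. \tag{10}
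$$
Throughout, $\phi$ is a test of size at most $\alpha$, and $c_0$ is a sufficiently small constant depending on $\delta$.

**Part (a).** Divide the matrix of Theorem 2 by 6. This gives $C\in\mathcal C$ with $\|C^\circ\|_F\le1$ and $\langle Q,C\rangle=r^2/6$. Put $\zeta=C^{1/2}\xi$ and $\tau=c_0/\kappa$.

The contraction principle and the comparison of signs with normal variables give $E\|\zeta\|_M\le\sqrt{3\pi/2}\,\kappa$. Hence $P(\tau\zeta\notin M)\le\delta$. By Lemma 2 and (9), with probability at least $p-2\delta$ the vector $\tau\zeta$ satisfies $H_a(\rho)$ for $\rho^2=\gamma\tau^2r^2/6$. If $\phi$ had power at least $1-\beta$ there, Lemma 2 would give
$$
(1-\beta)(p-2\delta)\le E[1_{\mathcal E}E_{\tau\zeta}\phi]\le\alpha+\delta .
$$
This contradicts (10).

**Part (b).** Independent centered noise added to the biases does not change the law of the signs, provided that the biases stay in $[-1,1]$. We use such noise to make two Gaussian priors nearly equal.

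*Step 1: the least favorable pair.* Put $t=\delta^2/4$. By Theorem 2 and (3), there are $C_0\in\mathcal C_0$ and $C_1\in\mathcal C$ with $\langle Q,C_1\rangle=tr^2$ and $\Psi(C_0,C_1)\le t$. Let $\Sigma=I+C_0+C_1$, and let $V$ be the hollow matrix attaining $\Psi(C_0,C_1)$. Stationarity gives
$$
C_1-C_0=\Delta+D,\qquad\Delta=\Sigma V+V\Sigma,
$$
with $D$ diagonal. It also gives $\|\Sigma^{1/2}V\|_F^2=\Psi(C_0,C_1)\le t$. Since $\Sigma\succeq I$ and $\Sigma_{ii}\le3$,
$$
\|\Sigma^{-1/2}\Delta\Sigma^{-1/2}\|_F\le2\sqrt t=\delta,\qquad|\Delta_{ii}|\le2\sqrt{3t}\le1 .
$$
In particular, $|D_{ii}|\le2$.

*Step 2: two close Gaussian laws.* Take independent centered Gaussian vectors $G_0,G_1,N_0,N_1$ with respective covariances $C_0$, $C_1$, $3I+D$ and $3I$. Let $\Sigma_j$ be the covariance of $G_j+N_j$. Then $\Sigma_1-\Sigma_0=\Delta$ and $\Sigma_0+\Sigma_1\succeq\Sigma$.

After whitening by $\Sigma_0+\Sigma_1$, the two covariances are $(I\pm H)/2$ with $\|H\|_F\le\delta$. The Hellinger affinity of the two laws is $a=\det(I-H^2)^{1/4}$. Their total variation distance is therefore at most $\sqrt{1-a^2}\le\|H\|_F\le\delta$.

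*Step 3: passing to signs.* Put $\tau=c_0/(\kappa+\sqrt{\log n})$. Clip the coordinates of $\tau(G_j+N_j)$ to $[-1,1]$, and draw independent signs with these means. Let $\pi_j$ be the resulting probability that $\phi$ rejects. Step 2 gives $\pi_1\le\pi_0+\delta$.

Condition on $G_j$, and suppose that $\|\tau G_j\|_\infty\le1/2$. The coordinates of $N_j$ are independent with variance at most 5. The signs are thus conditionally independent, and each mean differs from $\tau G_{j,i}$ by at most
$$
E(\tau|N_{j,i}|-1/2)_+\le2e^{-1/(40\tau^2)}\le\delta/n .
$$
Their conditional law is therefore within $\delta$ of $P_{\tau G_j}$ in total variation.

Each of the events $\{\|\tau G_0\|_\infty\le\lambda/2\}$ and $\{\|\tau G_1\|_\infty\le1/2\}$ fails with probability at most $2ne^{-1/(8\tau^2)}\le\delta$. It follows that $\pi_0\le\alpha+2\delta$.

Moreover, $P(\tau G_1\notin M)\le\tau\kappa\le\delta$. If $\phi$ had power at least $1-\beta$ on $H_a(\rho)$ with $\rho^2=\gamma t\tau^2r^2$, then (9) would give $\pi_1\ge(1-\beta)(p-2\delta)-\delta$. These bounds contradict (10). ∎

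## Appendix C. Proof of Theorem 4

Let $k=\lceil n^{3/4}\rceil$ and $t=\sqrt{\log n}/4$. Let $F$ be an $n\times k$ matrix of independent standard normal entries, and put $G=FF^\top/k$. With probability tending to one:

1. $|F_{ij}|\le\log n$ for all $i,j$;
2. $G_{ii}\le2$, and $|G_{ij}|\le(\log n)/\sqrt k$ for $i\ne j$;
3. the singular values of $F$ lie in $[\sqrt n/2,\,2\sqrt n]$;
4. for every unit vector $u$, the set $S_u=\{i:(Fu)_i\ge t\}$ has at least $n^{15/16}$ elements.

The first three are standard Gaussian estimates. For the fourth, $P(g_1\ge t)\ge2n^{-1/16}$ for large $n$. The Vapnik–Chervonenkis inequality bounds the uniform deviation of empirical half-space probabilities by $O_P(\sqrt{k\log n/n})$, which is of smaller order. Fix such an $F$, and let $M$ be its range.

*An upper bound on $\rho^*$.* Reject if $\sum_{i\in S_u}(\varepsilon_i-\lambda)>n^{0.9}$ for some $u$. By Sauer's lemma, there are at most $(n+1)^{k+1}$ distinct sets $S_u$. Hoeffding's inequality bounds the size by $(n+1)^{k+1}e^{-n^{0.8}/2}$, which tends to zero.

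If $m=F\theta$ and $\|m\|\ge4\lambda\sqrt n/t$, then $\|\theta\|\ge2\lambda/t$. For $u=\theta/\|\theta\|$, we have $m_i\ge2\lambda$ on $S_u$. The corresponding sum has mean at least $\lambda n^{15/16}\ge2n^{0.9}$, so the power tends to one uniformly. This proves the bound on $\rho^*$.

*Failure of quadratic statistics.* We use a sine transformation, as in Krivine (1979). Let $R$ have unit diagonal and off-diagonal entries $\sin(G_{ij}/4)$. It differs from
$$
G/4+\operatorname{diag}(1-G_{ii}/4)\succeq I/2
$$
by a matrix whose absolute row sums are at most $n(\log n)^3k^{-3/2}\to0$. Thus $R$ is a correlation matrix.

Put $\mu=\lambda\operatorname{sign}(R^{1/2}g)$. This vector satisfies $H_0$ and has mean zero. The arcsine formula gives $E\mu_i\mu_j=\lambda^2G_{ij}/(2\pi)$ for $i\ne j$.

Let $m$ be $\lambda/\sqrt{2\pi}$ times a uniformly chosen column of $F$, with a fair random sign. Then $\|m\|_\infty\le1/2$ and $\|m\|\ge\lambda\sqrt n/6$. Its means and off-diagonal second moments equal those of $\mu$. We may take $p$ to be multilinear, and then
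$$
Ep(m)=Ep(\mu). \tag{11}
$$

Under $P_x$ with $\|x\|_\infty\le1/2$, the variable $X=p(\varepsilon)-p(x)$ is centered. It is a polynomial of degree at most two in independent variables whose atoms have mass at least $1/4$. Hypercontractivity gives $\|X\|_4\le6\|X\|_2$ for such polynomials (O'Donnell, 2014, Chapter 10). Hence both $P(X\ge0)$ and $P(X\le0)$ are at least $(2\sqrt3-3)/6^4>10^{-4}$.

The size requirement therefore forces $p(\mu)\le0$ for every value of $\mu$. The power requirement forces $p(m)>0$ for every value of $m$. This contradicts (11). ∎

## Appendix D. Proof of Theorem 5

*Upper bound.* By Theorem 2, take $(C_0,C)$ with $\operatorname{tr}C=r^2$ and $\Psi(C_0,C)\le1$. For $a\in\{1/2,1/4,\dots\}$, define
$$
S=\{i:a^2<C_{ii}\le4a^2\},\qquad t_S=\sum_{i\in S}C_{ii}.
$$
Choose $K\asymp a^{-d/s}$ so that $c_1K^{-2s/d}\le ba^2/2$. Let $P$ be the orthogonal projection onto the space obtained from $V_K$ by setting the coordinates outside $S$ to zero. By (7),
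$$
\langle P,C\rangle\ge t_S-\sum_{i\in S}E(m_i-v_{K,i})^2\ge bt_S/2 .
$$
Hence $\langle P^\circ,C\rangle\ge bt_S/2-4a^2K$.

The matrix $P^\circ$ is supported on $S\times S$, with $\|P^\circ\|_{\rm op}\le1$ and $\|P^\circ\|_F^2\le K$. Taking $W=xP^\circ$ with $x=b/(4\sqrt K)$ in the inequality $\Psi_W\le1$ gives
$$
x\,(bt_S/2-4a^2K-\lambda^2|S|)-x^2(K+\lambda^2|S|+t_S)\le1 .
$$
Therefore
$$
t_S\le c\,\big(a^{-d/(2s)}+a^{2-d/s}+\lambda^2|S|\big).
$$

If $d\le4s$, the first power of $a$ dominates, and we set $a_0=n^{-2s/(4s+d)}$. Otherwise the second dominates, and we set $a_0=n^{-s/d}$. Sum over $a\ge a_0$. The remaining coordinates contribute at most $4na_0^2$, so in both cases $r^2\le cn(a_0^2+\lambda^2)$. Theorem 1 gives the stated power.

*Lower bound.* It suffices to treat the largest term of $\delta_n$. For $K\le n$, choose points $z_0,\dots,z_K$ at mutual distances at least $cK^{-1/d}$. Put every $Z_{i^*}$ at $z_0$, and spread the $Z_i$ evenly over the other points.

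Using disjoint smooth bumps, let $f(z_0)=0$ and $f(z_l)=\pm a$ with independent fair signs. This function lies in the Hölder ball when $a\le c_2K^{-s/d}$ and $c_2$ is small. Every $|m_i|$ equals $\tanh(a/2)$. The likelihood ratio of the mixture against $P_0$ has second moment at most
$$
\cosh(2na^2/K)^K\le\exp(2n^2a^4/K).
$$

If $d\le4s$, take $K=\lceil n^{2d/(4s+d)}\rceil$ and $a=c_2K^{-s/d}$. The second moment is at most $e^{2c_2^4}$, so for small $c_2$ no test attains the prescribed errors. If $d>4s$, take $K=n$ and $a=c_2n^{-s/d}$, in which case the mixture equals $P_0$. Finally, $K=1$ and $a=c_2\lambda$ give an alternative that itself satisfies $H_0$. ∎
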